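\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\flag}{\mathit{flag}}
\newcommand{\decision}[2]{\\ \mbox{\qquad}\begin{tabular}{ll}
  \textbf{Given:} & #1\\ \textbf{Question:} & #2\end{tabular}}

\title{Approximate Determinization of\\ Min-Plus Automata is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A min-plus automaton is $t$-determinizable if some deterministic one
overestimates it by a factor of at most $t$ on every word. For $t=1$, this
property was recently shown to be decidable. We prove that for every rational
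$t>1$ it is undecidable, in fact $\Sigma_2$-complete, already for
linearly-ambiguous automata over $\N$. The proof adapts a simulation of counter
machines due to Almagor, Cadilhac, Mazowiecki, and P\'erez, so that correct and
incorrect executions are separated by an arbitrarily large margin. We also show
that the difficulty lies only at the exact threshold: one can decide whether any
factor is achievable, and compute a deterministic automaton whose factor is as
close to the best one as desired.
\end{abstract}

\section{Introduction}

A weighted automaton (WA) over the min-plus semiring maps a word to the least
weight of an accepting run. Applications, notably in speech
processing~\cite{mohri}, call for deterministic WA, but these are strictly less
expressive. Take for instance two states, both initial and final, with the
following loops:
\[
  p \xrightarrow{a,\,2} p,\qquad p \xrightarrow{b,\,1} p,\qquad\qquad
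  q \xrightarrow{a,\,1} q,\qquad q \xrightarrow{b,\,2} q\enspace.
\]
This WA computes $|w|+\min\{|w|_a,|w|_b\}$, which no deterministic WA does. Yet
the one-state automaton that pays $3/2$ per letter is never below this value, and
never above $3/2$ times this value. The WA is said to be
\emph{$3/2$-determinizable}. We study whether such approximations can be found
algorithmically.

\paragraph{Exact and approximate determinization.}
Deciding whether a WA has an equivalent deterministic WA was a long-standing
problem. Almagor, Arbel, and Sheinvald recently solved it
positively~\cite{aas-det,aas-bound}, and did the same for unambiguous
WA~\cite{aas-unamb}. Approximation is the usual fallback when the answer is
negative. It was proposed by Buchsbaum, Giancarlo, and Westbrook~\cite{bgw}, and
the version with a guaranteed factor~$t$ is due to Aminof, Kupferman, and
Lampert~\cite{akl}. The latter give a construction that terminates under a
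sufficient condition, the $t$-twins property, and this condition characterizes
$t$-determinizability of trim unambiguous WA. To our knowledge, the decidability
of $t$-determinizability for general WA has remained open for every $t>1$.

\paragraph{Simulating with a margin.}
Comparing two WA is undecidable~\cite{krob,abk}. Almagor, Cadilhac, Mazowiecki,
and P\'erez~\cite{acmp} showed that this already holds for copyless cost register
automata (CCRA), which are a special case of linearly-ambiguous WA. We borrow
their key idea. The input word proposes an execution of a counter machine, and
the automaton never tests anything. It keeps a quantity and its opposite in two
registers, and folds both with $\min$ into a flag that no later error can repair.
In their \emph{climb-back} phases, the same comparison verifies that the input
has doubled a value.

In~\cite{acmp}, a correct execution may beat an incorrect one by only a constant.
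A deterministic approximation can absorb constants, so we need an unbounded
margin. Iterating the automaton, as done there for upper-boundedness, gives such
a margin but loses copylessness and linear ambiguity. Instead, we let the input
choose a tolerance, and make it double its unit of measure at each step. The
tolerated errors then form a convergent series and cannot falsify a zero-test.

\paragraph{Contributions.}
For every rational $t>1$, we show that $t$-determinizability is
$\Sigma_2$-complete, even for linearly-ambiguous WA, and that the same holds for
approximation by unambiguous WA (Theorem~\ref{thm:det}). In particular, neither
the property nor its negation is semi-decidable. On the way, we get that
upper-boundedness of CCRA over $\Z$ is undecidable (Theorem~\ref{thm:ub}). This
was asked in~\cite{acmp}, and the two-register case was shown decidable
in~\cite{dpr}.

We then prove that no gap version of the problem is undecidable. The best factor
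of a WA is either infinite or a computable real, we can tell which, and
near-optimal approximations can be built (Theorem~\ref{thm:best}). This part
relies on the approximate comparison of Colcombet and Daviaud~\cite{cd}, and on a
normal form for approximations (Proposition~\ref{prop:nf}).

\section{Preliminaries}

We write $\N=\{0,1,2,\ldots\}$, and use $\Sigma_n$ and $\Pi_n$ for the levels of
the arithmetical hierarchy. Inequalities between functions or matrices are
pointwise.

\paragraph{Weighted automata.}
A WA $\cA$ is a finite automaton without $\varepsilon$-transitions, with state set
$Q$, a set $I$ of initial states, a weight on each transition, and a weight
$\nu(q)$ on each final state. The weight of a path is the sum of the weights of
its transitions. That of an accepting run also includes $\nu$ of its last state.
The value $\cA(w)$ is the least weight of an accepting run on $w$, and is $\infty$
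if there is none. The \emph{domain} of $\cA$ is the set of accepted words. We
speak of an $\N$-WA or a $\Z$-WA according to the weights used, and assume that
every state lies on some accepting run.

A WA is \emph{unambiguous} if no word has two accepting runs. It is
\emph{linearly-ambiguous} if each word $w$ has $O(|w|+1)$ accepting runs.

For a word $u$, let $M_u(x,y)$ be the least weight of a path from $x$ to $y$
labeled~$u$. Then $M_{uv}$ is the min-plus product of $M_u$ and $M_v$. The
\emph{support} $\supp(u)\subseteq Q\times Q$ is the set of finite entries of
$M_u$, and $S(u)$ is the set of states reached from $I$ on $u$. In an $\N$-WA,
comparing an entry of $M_u$ with a constant defines an effectively regular set of
words~$u$.

\paragraph{Approximations.}
Let $\cA$ be an $\N$-WA and let $t\geq1$ be rational. A
\emph{$t$-approximation} of $\cA$ is a WA $\cD$ with nonnegative rational weights
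such that
\[ \cA\;\leq\;\cD\;\leq\;t\cdot\cA\enspace. \]
We say that $\cA$ is \emph{$t$-determinizable} if it has a deterministic
$t$-approximation. The \emph{best factor} $t^*(\cA)\in[1,\infty]$ is the infimum
of these~$t$.

\paragraph{Cost register automata.}
A $\Z$-CCRA is a deterministic finite automaton with finitely many registers.
Each transition sets each register to a minimum of constants and of terms $r+c$,
where $r$ is a register and $c\in\Z$. No register may occur twice in the updates
of one transition. Final states output an expression of the same shape. Every
$\Z$-CCRA can effectively be turned into an equivalent linearly-ambiguous
$\Z$-WA~\cite[Section~3]{acmp}: a run guesses the last reset of the value that
ends up being output, and follows that value.

\paragraph{Counter machines.}
A counter machine is a finite graph with an initial state, whose transitions are
labeled $\mathsf{inc}_j$, $\mathsf{dec}_j$, or $\mathsf{chk}_j$, with
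$j\in\{1,2\}$. The effect $\Delta_j(\tau)$ of a transition $\tau$ is $1$ for the
label $\mathsf{inc}_j$, $-1$ for $\mathsf{dec}_j$, and $0$ otherwise. A
\emph{path} is a sequence $\tau_1\cdots\tau_\ell$ of consecutive transitions from
the initial state, with $\ell\geq1$. Its counter values are
$c_{i,j}=\Delta_j(\tau_1)+\cdots+\Delta_j(\tau_i)$. The path is an
\emph{execution} if all the $c_{i,j}$ are nonnegative, and $c_{i-1,j}=0$ whenever
$\tau_i$ is labeled $\mathsf{chk}_j$.

\begin{proposition}\label{prop:cm}
The following problem is $\Sigma_2$-hard:
\decision{A counter machine, some of whose transitions are marked}
{Is the number of marked transitions on executions bounded?}

\noindent Whether no execution ends in a given state is $\Pi_1$-hard.
\end{proposition}
\begin{proof}
Two-counter machines simulate Turing machines~\cite{minsky}, which gives the
second claim. For the first, let the machine list a given recursively enumerable
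set without repetitions, taking a marked transition for each element. Finiteness
of such a set is $\Sigma_2$-complete~\cite{rogers}.\qed
\end{proof}

\paragraph{Known tools.}
The following results are needed only for Theorem~\ref{thm:best}. Here $f$ and
$g$ are given as $\N$-WA.
\begin{description}
\item[(L)] It is decidable whether $f$ is bounded on its domain~\cite{hashiguchi}.
\item[(D)] It is decidable whether $f\leq c\cdot g+c$ for some $c$. This is the
  affine domination theorem of~\cite{cd}, combined with the decidability of
  domination~\cite{colcombet}.
\item[(C)] There is an algorithm that, given $f$, $g$, and a rational
  $\epsilon>0$, always halts, answers yes if $f\leq(1-\epsilon)g$, and answers no
  if $f\not\leq g$~\cite{cd}.
\item[(F)] Given a morphism from nonempty words to a finite semigroup $\mathcal S$,
  every word has a factorization tree of height at most
  $9|\mathcal S|$~\cite{simon}. Its leaves are the letters, its inner nodes have
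  at least two children, and if a node has three or more children, then they all
  have the same idempotent image.
\end{description}

\section{Approximations and broken runs}\label{sec:nf}

In this section, we show that one explicit family of deterministic WA contains an
approximation whenever there is one. It is Mohri's subset
construction~\cite{mohri}, with the residual weights capped at some constant. For
$t=1$, this is close to the known characterizations by bounded
gaps~\cite{fjlpr,aas-det}.

Fix an $\N$-WA $\cA$. A \emph{broken run} on $w$ consists of a factorization
$w=u_0u_1\cdots u_r$ into possibly empty words, and of paths
$\pi_0,\ldots,\pi_r$, where $\pi_i$ is labeled $u_i$ and starts in
$S(u_0\cdots u_{i-1})$. It is accepting if $\pi_r$ ends in a final state. Its
weight $c$ is the total weight of the $\pi_i$, plus the final weight if it is
regarded as accepting. For an integer $K\geq1$, its \emph{$K$-cost} is $c+Kr$. In
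other words, the run may pay $K$ to move to any state that $\cA$ could currently
be in.

Let $\cB_K(w)$ be the least $K$-cost of an accepting broken run on $w$. This
function has the same domain as $\cA$, and
\begin{equation}\label{eq:BK}
  \cB_K\leq\cA,\qquad \cB_1\leq\cB_K\leq K\cdot\cB_1\enspace.
\end{equation}

\begin{lemma}\label{lem:BK}
The function $\cB_K$ is effectively computed by a deterministic $\N$-WA.
\end{lemma}
\begin{proof}
Let $g_w(q)$ be the least $K$-cost of a broken run on $w$ that ends in $q$,
without final weight. It is finite iff $q\in S(w)$. For a letter $a$, put
$g'(q)=\min_p\,(g_w(p)+M_a(p,q))$. Then
\[ g_{wa}(q)=\min\{g'(q),\;K+\min g'\}\qquad\text{for } q\in S(wa)\enspace. \]
The vector $g_w-\min g_w$ thus lies in $\{0,\ldots,K,\infty\}^Q$. Together with
$a$, it determines the next such vector and the increment
$\min g_{wa}-\min g_w\geq0$. We take these vectors as states and these increments
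as weights. The final weight of a vector $g$ is the least $g(q)+\nu(q)$ over the
final states~$q$.\qed
\end{proof}

\begin{proposition}\label{prop:nf}
For every rational $t\geq1$, the following are equivalent:
\begin{enumerate}
\item $\cA$ is $t$-determinizable;
\item There are a deterministic WA $\cD$ with real weights and a constant $C\geq0$
  such that $\cA-C\leq\cD\leq t\cdot\cA+C$;
\item There is a $K$ such that $\cA\leq t\cdot\cB_K$.
\end{enumerate}
In the last case, $t\cdot\cB_K$ is a deterministic $t$-approximation of $\cA$.
\end{proposition}
\begin{proof}
That 1 implies 2 is clear. That 3 implies 1, and the last claim, follow
from~\eqref{eq:BK} and Lemma~\ref{lem:BK}.

Assume 2, and consider the accessible part of the product of $\cD$ and $\cA$. Take
a cycle labeled $v$, reached by a word $u$, and let $z$ lead its state of $\cA$ to
a final state. Since $\cD(uv^nz)\leq t\cdot\cA(uv^nz)+C$ for all $n$, the weight of
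the cycle in $\cD$ is at most $t$ times its weight in $\cA$. Any path of the
product splits into cycles and a simple path. Hence its weight in $\cD$ is at most
$t$ times its weight in $\cA$, plus a constant.

Now take an accepting broken run on $w$, with weight $c$ and $r$ breaks. Each
$\pi_i$, paired with the matching part of the run of $\cD$ on $w$, is a path in the
accessible product. Summing over $i$, we get a constant $C'\geq1$, independent of
the broken run, such that
\[ \cA(w)\leq\cD(w)+C\leq tc+C'(r+1)\enspace. \]
Let $K\geq2C'$. If $r\geq1$, the right-hand side is at most $t(c+Kr)$. If $r=0$,
the broken run is an accepting run, so $\cA(w)\leq c$. Thus
$\cA\leq t\cdot\cB_K$.\qed
\end{proof}

In particular, allowing real weights or an additive error does not change the
notion. Let $\rho_K$ be the least real $\rho\geq1$ such that
$\cA\leq\rho\cdot\cB_K$, or $\infty$ if there is none.

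\begin{corollary}\label{cor:inf}
$t^*(\cA)=\inf_K\rho_K$.
\end{corollary}

\section{Simulation of counter machines with a margin}\label{sec:sim}

Let $\cM$ be a counter machine. We build a $\Z$-CCRA that is at most $0$ on the
descriptions of paths that are not executions, and arbitrarily large on the
descriptions of each execution. We then translate the growth of its values into a
question about approximations.

\subsection{Encodings and checks}

An \emph{encoding} of a path $\tau_1\cdots\tau_\ell$ is a word
\[
  w=\beta_0\,\tau_1\,\beta_1\cdots\tau_\ell\,\beta_\ell\;\#\;\mathtt b^{\,s},
  \qquad
  \beta_i=\mathtt e^{\,e_i}\,\mathtt a_1^{\,x_{i,1}}\,\mathtt a_2^{\,x_{i,2}},
\]
where the exponents are arbitrary, except that $x_{0,1}=x_{0,2}=0$. The encodings
of all paths form a regular language. The intended meaning is that $e_i$ is a unit
that doubles at each step, that $x_{i,j}=c_{i,j}\,e_i$, and that $s$ is a
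tolerance.

The \emph{checks} of step $i\in\{1,\ldots,\ell\}$ are the following integers:
\begin{align}
  &\pm\,(e_i-2e_{i-1})\,, \label{eq:unit}\\
  &\pm\,\bigl(x_{i,j}-2x_{i-1,j}-2\Delta_j(\tau_i)\,e_{i-1}\bigr)
    &&\text{for } j=1,2\,, \label{eq:count}\\
  &-x_{i-1,j} &&\text{if $\tau_i$ is labeled } \mathsf{chk}_j\,. \label{eq:zero}
\end{align}
Let $\mu(w)\leq0$ be the least check over all the steps, and define
\[ \cC(w)=\min\{\,s+5\mu(w),\;\; e_0-s\,\}\enspace. \]

\begin{lemma}\label{lem:ccra}
The function $\cC$ is effectively computed by a $\Z$-CCRA.
\end{lemma}
\begin{proof}
The finite control verifies that the input is an encoding, and remembers the last
transition read and the parity of its index. Each check of step $i$ is one of
finitely many linear forms in the letter counts of $\beta_{i-1}$ and $\beta_i$.
For each form we have two registers, one for the odd steps and one for the even
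steps.

The registers for step $i$ are reset to $0$ when $\beta_{i-1}$ starts. While
$\beta_{i-1}$ and $\beta_i$ are read, they add five times the coefficient of each
letter. On the letter that follows $\beta_i$, those whose forms apply to $\tau_i$,
say $r_1,\ldots,r_k$, are consumed by
\[ \flag\leftarrow\min\{\flag,r_1,\ldots,r_k\}\enspace, \]
and all the registers of that parity are reset for step $i+2$. With $\flag$
initially $0$, we have $\flag=5\mu(w)$ after $\#$.

One more register $r$ counts the letters of $\beta_0$. Each $\mathtt b$ increments
$\flag$ and decrements $r$, and the output is $\min\{\flag,r\}$. No update uses a
register twice.\qed
\end{proof}

\subsection{Correctness of the simulation}

\begin{theorem}[Simulation]\label{thm:sim}
Let $\pi$ be a path of $\cM$ of length $\ell$.
\begin{enumerate}
\item If $\cC(w)>0$ for some encoding $w$ of $\pi$, then $\pi$ is an execution and
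  $|w|\geq2^{\ell-1}$.
\item If $\pi$ is an execution, then there is a constant $\kappa$ such that, for
  every $s\geq1$, some encoding $w$ of $\pi$ has $\cC(w)=s$ and
  $s\leq|w|\leq\kappa s$.
\end{enumerate}
\end{theorem}
\begin{proof}
For 2, take $e_i=2^{i+1}s$ and $x_{i,j}=c_{i,j}\,e_i$. All the checks are $0$, so
$\cC(w)=\min\{s,2s-s\}=s$, and the length is linear in $s$.

For 1, let $\eta=e_0/5$. From $\cC(w)>0$ we get $e_0>s$ and
$\mu(w)>-s/5>-\eta$. Hence the quantities in~\eqref{eq:unit}
and~\eqref{eq:count} have absolute value less than $\eta$.

Let $E=2^{-\ell}e_\ell$. By~\eqref{eq:unit}, consecutive terms of the sequence
$2^{-i}e_i$ differ by less than $2^{-i}\eta$, where $i$ is the larger index.
Therefore
\[ |2^{-i}e_i-E|<2^{-i}\eta\qquad(0\leq i\leq\ell)\enspace. \]
For $i=0$, this gives $E>4\eta$. In particular
$|w|\geq e_\ell>2^\ell\cdot\frac45e_0\geq2^{\ell-1}$.

Dividing~\eqref{eq:count} by $2^i$ and using the previous estimate for $i-1$, we
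obtain
\[
  \bigl|2^{-i}x_{i,j}-2^{-(i-1)}x_{i-1,j}-\Delta_j(\tau_i)E\bigr|
  <2^{-i}\eta+2^{-(i-1)}\eta=3\cdot2^{-i}\eta\enspace.
\]
Since $x_{0,j}=0$, summing yields
\begin{equation}\label{eq:track}
  |2^{-i}x_{i,j}-c_{i,j}E|<3\eta\qquad(0\leq i\leq\ell)\enspace.
\end{equation}
If some $c_{i,j}$ were negative, then~\eqref{eq:track} and $E>4\eta$ would make
$x_{i,j}$ negative, which is impossible. If $\tau_i$ is labeled $\mathsf{chk}_j$,
then $x_{i-1,j}<\eta$ by~\eqref{eq:zero}. So~\eqref{eq:track} gives
$c_{i-1,j}E<4\eta<E$, that is, $c_{i-1,j}=0$. Thus $\pi$ is an execution.\qed
\end{proof}

\subsection{From margins to factors}

Fix a rational $t>1$, and let $f$ be a $\Z$-WA with domain $P$. We only care about
$f$ up to an additive constant, so we assume that its final weights are
nonnegative. Let $-W\leq0$ be a lower bound on its transition weights. Pick an
integer $h\geq1$ such that $th$ is an integer and $(t-1)h\geq W$.

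With a new letter $\mathtt z$, define an $\N$-WA $\cA_f$ with domain
$P\,\mathtt z^*$ as the union of two automata. The first is deterministic and pays
$h$ per letter. The second is $f$ with $th$ added to each transition, followed by
any number of $\mathtt z$'s at no further cost. For $w\in P$,
\[ \cA_f(w\mathtt z^n)=\min\{\,h(|w|+n),\;\; th|w|+f(w)\,\}\enspace. \]
By the choice of $h$, we have $\cA_f(w\mathtt z^n)\geq h|w|$. If $f$ is
linearly-ambiguous, then so is $\cA_f$.

\begin{lemma}\label{lem:gadget}
For every rational $t'\geq1$, the following are equivalent:
\begin{enumerate}
\item $\cA_f$ is $t'$-determinizable;
\item $\cA_f$ has an unambiguous $t'$-approximation;
\item $f(w)-(t'-t)h|w|$ is bounded from above on $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly 1 implies 2. Assume 3, with a bound $C\geq0$. The function
$\cD(w\mathtt z^n)=t'h|w|$ on $P\,\mathtt z^*$ is computed by a deterministic WA,
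and satisfies $\cA_f-C\leq\cD\leq t'\cdot\cA_f$. Proposition~\ref{prop:nf} then
gives 1.

Assume 2, and let $\cU$ be the approximation, with $N$ states. Fix $w\in P$, and
take $n$ so large that $\cA_f(w\mathtt z^n)=th|w|+f(w)$. The values
$\cA_f(w\mathtt z^j)$ are bounded as $j$ varies, hence so are the values
$\cU(w\mathtt z^j)$. As $\cU$ is unambiguous, every cycle that its accepting run on
$w\mathtt z^n$ takes within $\mathtt z^n$ has weight $0$. Removing these cycles, we
find $j<N$ with $\cU(w\mathtt z^j)=\cU(w\mathtt z^n)$. Therefore
\[
  th|w|+f(w)\leq\cU(w\mathtt z^n)=\cU(w\mathtt z^j)
  \leq t'\cdot\cA_f(w\mathtt z^j)\leq t'h(|w|+N)\enspace,
\]
which is 3.\qed
\end{proof}

\section{Scaling of broken runs}\label{sec:scale}

We now turn to the positive side, and show that the infimum of
Corollary~\ref{cor:inf} is approached at a computable rate. The idea is to
stretch each piece of a broken run so that all the weights grow by roughly the
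same factor, while the number of breaks stays the same. Applying factorization
trees to tropical matrices in this way follows the approach of~\cite{cd}.

Fix an $\N$-WA $\cA$, and let $W$ bound its transition and final weights.

\subsection{Paths of small weight}

A \emph{type} is a tuple $(p,q,c,E)$, with $p,q\in Q$, $c\in\{0,\ldots,W\}$, and
$E\subseteq Q\times Q$. A word $v$ has this type if $\supp(v)=E$ and
$M_v(p,q)\leq c$. The words of a given type form a regular language.

Given $m\geq1$, let $T_v$ be $M_v$ with all the entries above $m$ replaced by
$\infty$. We call $m$ \emph{good} if, for every type, every word $v$ of that type,
and every $R\in\N$, there is a word $v'$ of that type with
$M_{v'}\geq\min\{T_v,R\}$. Informally, all the entries above $m$ can be made large
at once, without lowering the others.

\begin{lemma}\label{lem:good}
A good $m$ exists and can be computed.
\end{lemma}
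\begin{proof}
Fix a type, with language $Z$ and support $E$. The vectors of $\N^E$ that lie
below some $M_v$, $v\in Z$, form a downward-closed set. By Dickson's lemma, this
set is a finite union of boxes, each a product of factors $\N$ or
$\{0,\ldots,j\}$. Let $m\geq1$ bound all these $j$, for all the types. For
$v\in Z$, the restriction of $M_v$ to $E$ lies in some box, and the factors of
that box are $\N$ wherever $M_v$ exceeds $m$. So the restriction of
$\min\{T_v,R\}$ to $E$ lies in the same box. Hence $m$ is good.

It remains to decide whether a given $m$ is good. For each type, list the
finitely many matrices $T=T_v$ with $v\in Z$. Let $Y$ be the regular set of the
words $v'\in Z$ such that $M_{v'}(x,y)\geq T(x,y)$ whenever $T(x,y)$ is finite.
Let $X$ be the set of the $(x,y)\in E$ with $T(x,y)=\infty$. The requirement for
$T$ holds iff $X$ is empty or $\min_{(x,y)\in X}M_{v'}(x,y)$ is unbounded on $Y$.
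This is decidable by~(L).\qed
\end{proof}

\subsection{Arbitrary paths}

\begin{lemma}\label{lem:scale}
Given a rational $\epsilon\in(0,1]$, one can compute $K_0$ with the following
property. Let $\pi$ be a path of $\cA$ from $p$ to $q$, with label $u$ and weight
$c$, and let $k\geq1$. Then there is a word $u'$ such that
\[
  \supp(u')=\supp(u),\qquad M_{u'}(p,q)\leq kc,\qquad
  M_{u'}\geq k\,(M_u-\epsilon c-K_0)\enspace.
\]
\end{lemma}
\begin{proof}
If $u$ is empty, take $u'=u$. Otherwise, fix a good $m$, and cut $\pi$ after each
transition of positive weight. This gives a sequence $\gamma$ of $L\leq c+1$
nonempty paths, called \emph{steps}, each of weight at most $W$. For a sequence
$\alpha$ of steps, let $|\alpha|$ be their number, and let $T_\alpha$ be the
min-plus product of the matrices $T_v$ of their labels. The finite entries of
$T_\alpha$ are at most $m|\alpha|$, and $T_\gamma\geq M_u$.

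\emph{Finding loops.} Map a step from $x$ to $y$ with label $v$ to the tuple
$(x,y,\supp(v),G)$, where $G$ is the set of finite entries of $T_v$. Multiply
tuples by
\[ (x,y,E,G)\,(x',y',E',G')=(x,y',EE',GG')\enspace, \]
where relations are composed. This defines a finite semigroup. By~(F), $\gamma$
has a factorization tree whose height is at most some computable $H$ that depends
only on~$Q$.

Fix an integer $d\geq\max\{2,2Hm/\epsilon\}$. A child of a node is \emph{short} if
it has at most a fraction $1/d$ of the steps of that node. Fewer than $d$ children
of a node are not short. We explore the tree from the root.
\begin{itemize}
\item A leaf is declared a \emph{leftover} step.
\item If a node has at least three children, of which at least two are short, then
  the segment from the first to the last short child, inclusive, is declared a
  \emph{loop}. These two children are its \emph{borders}. We explore only the
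  children outside the loop.
\item At any other node, we explore all the children.
\end{itemize}
This partitions $\gamma$ into loops and leftover steps. At most $d$ children of
each node are explored, so there are at most $d^H$ leftover steps. Nodes at the
same depth are disjoint, so the borders contain at most $2HL/d$ steps in total.
If $b$ is the number of steps that are leftover or in a border, then
\begin{equation}\label{eq:b}
  mb\leq md^H+\epsilon(c+1)\leq\epsilon c+K_0,\qquad\text{with } K_0=md^H+1\enspace.
\end{equation}

\emph{Repeating loops.} The children that make up a loop are consecutive paths
with the same idempotent image. Hence a loop is a cycle of $\cA$, and repeating it
changes neither of its two supports. Let $\gamma'$ be $\gamma$ with every loop
repeated $k$ times. It is a path from $p$ to $q$ of weight at most $kc$, and its
label has support $\supp(u)$.

Write a loop as $\lambda=\alpha\xi\alpha'$, where $\alpha$ and $\alpha'$ are its
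borders and $\xi$ may be empty. The matrices $T_\alpha$, $T_{\alpha'}$, and
$T_\lambda$ have the same set $G$ of finite entries, and $GG=G$. We claim that
\begin{equation}\label{eq:loop}
  T_{\lambda^k}\geq k\,\bigl(T_\lambda-m|\alpha|-m|\alpha'|\bigr)\enspace.
\end{equation}
Indeed, suppose that $T_{\lambda^k}(x,y)=\sum_{i=1}^kT_\lambda(x_{i-1},x_i)$ is
finite, with $x_0=x$ and $x_k=y$. For each $i$, there are states $z,z'$ such that
\[
  T_\lambda(x_{i-1},x_i)=T_\alpha(x_{i-1},z)+T_\xi(z,z')+T_{\alpha'}(z',x_i)\enspace.
\]
Since $G$ is idempotent, it contains both $(x,z)$ and $(z',y)$. Hence
\[
  T_\lambda(x,y)\leq m|\alpha|+T_\xi(z,z')+m|\alpha'|
  \leq T_\lambda(x_{i-1},x_i)+m|\alpha|+m|\alpha'|\enspace,
\]
and summing over $i$ proves~\eqref{eq:loop}.

A leftover step with label $v$ satisfies $T_v\geq k(T_v-m)$, because its finite
entries lie between $0$ and $m$. Multiplying these inequalities and~\eqref{eq:loop}
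along $\gamma'$, we get
\[ T_{\gamma'}\geq k\,(T_\gamma-mb)\geq k\,(M_u-mb)\enspace. \]

\emph{Back to words.} Let $R$ be $k$ times the largest finite entry of $M_u$. Each
step of $\gamma'$ defines a type, namely its endpoints, its weight, and the
support of its label $v$. Replace $v$ by a word $v'$ of that type with
$M_{v'}\geq\min\{T_v,R\}$, and let $u'$ be the concatenation of these words. Then
$\supp(u')=\supp(u)$ and $M_{u'}(p,q)\leq kc$. Since weights are nonnegative,
$M_{u'}\geq\min\{T_{\gamma'},R\}$. On $\supp(u)$, both terms of this minimum are at
least $k(M_u-mb)$, and elsewhere $M_{u'}$ is infinite. We conclude
by~\eqref{eq:b}.\qed
\end{proof}

\begin{proposition}\label{prop:rate}
Given a rational $\epsilon\in(0,1]$, one can compute $K$ such that
$\rho_K\leq t^*(\cA)+\epsilon$.
\end{proposition}
\begin{proof}
Take $K_0$ from Lemma~\ref{lem:scale}, and an integer $K\geq(2K_0+W)/\epsilon$. By
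Corollary~\ref{cor:inf}, it suffices to prove that
$\cA\leq(\rho_k+\epsilon)\cB_K$ for every $k$ with $\rho_k$ finite.

Let $w=u_0\cdots u_r$ carry an accepting broken run of weight $c$, with
$c+Kr=\cB_K(w)$. If $r=0$, then $\cA(w)\leq\cB_K(w)$ and we are done. Otherwise,
apply Lemma~\ref{lem:scale} with this $k$ to each piece, and let
$w'=u'_0\cdots u'_r$. Supports and endpoints are preserved, so $w'$ has an
accepting broken run with $r$ breaks and weight at most $kc$. Thus
\[ \cB_k(w')\leq kc+kr\leq k\,\cB_K(w)\enspace. \]
Now consider any accepting run on $w'$, and let $x_0,\ldots,x_{r+1}$ be its states
at the boundaries of the $u'_i$. We have
$\sum_iM_{u_i}(x_i,x_{i+1})\geq\cA(w)-W$. By Lemma~\ref{lem:scale}, and since
$W+K_0(r+1)\leq\epsilon Kr$,
\[
  \cA(w')\geq k\bigl(\cA(w)-W-\epsilon c-K_0(r+1)\bigr)
  \geq k\bigl(\cA(w)-\epsilon\,\cB_K(w)\bigr)\enspace.
\]
Combining the two estimates with $\cA(w')\leq\rho_k\,\cB_k(w')$ and dividing by $k$
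gives the claim.\qed
\end{proof}

\section{Applications}\label{sec:app}

We start with the direct consequence of the simulation, from which the main result
follows.

\begin{theorem}[Upper-boundedness]\label{thm:ub}
The following problem is $\Sigma_2$-complete:
\decision{A $\Z$-CCRA $f$}{Is $f$ bounded from above on its domain?}
\end{theorem}
\begin{proof}
Membership in $\Sigma_2$ is clear. For hardness, let $\cM$ be a counter machine
with marked transitions. Add to the CCRA of Lemma~\ref{lem:ccra} a register that
counts the marked transitions in $w$, and let $f(w)$ be the minimum of that count
and $\cC(w)$.

If every execution has at most $N$ marked transitions, then $f\leq N$ on its domain
by item~1 of Theorem~\ref{thm:sim}. If some execution has $N\geq1$ marked
transitions, then $f$ takes the value $N$ by item~2. Thus $f$ is bounded from above
iff $\cM$ is a positive instance of Proposition~\ref{prop:cm}.\qed
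\end{proof}

\begin{theorem}[Approximate determinization]\label{thm:det}
For every rational $t>1$, the following problem is $\Sigma_2$-complete:
\decision{An $\N$-WA $\cA$}{Is $\cA$ $t$-determinizable?}

\noindent So is the existence of an unambiguous $t$-approximation. Both problems
remain $\Sigma_2$-hard when $\cA$ is linearly-ambiguous and $t^*(\cA)=t$ is
guaranteed.
\end{theorem}
\begin{proof}
Both questions ask for an automaton that satisfies a decidable condition on every
word, so they are in $\Sigma_2$.

Take $f$ from the previous proof, and view it as a linearly-ambiguous $\Z$-WA. Then
$\cA_f$ is linearly-ambiguous. By Lemma~\ref{lem:gadget} with $t'=t$, each of the
two questions about $\cA_f$ is equivalent to $f$ being bounded from above. This
proves hardness.

It remains to see that $t^*(\cA_f)=t$. By item~1 of Theorem~\ref{thm:sim}, we have
$f(w)\leq1+\log_2|w|$ on the domain of $f$. So condition~3 of
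Lemma~\ref{lem:gadget} holds for every $t'>t$. We may assume that $\cM$ has an
execution, by letting it start with a zero-test. Then $f$ is nonnegative on
arbitrarily long words, so condition~3 fails for every $t'<t$.\qed
\end{proof}

In these instances, the best factor is known, and what is undecidable is whether it
is attained. The next theorem shows that any slack makes the problem solvable.

\begin{theorem}[Best factor]\label{thm:best}
It is decidable whether an $\N$-WA $\cA$ is $t$-determinizable for some $t$. If it
is, then given a rational $\epsilon\in(0,1]$, one can compute a rational $t$ with
$t^*(\cA)\leq t\leq t^*(\cA)+\epsilon$ and a deterministic $t$-approximation
of~$\cA$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:inf} and~\eqref{eq:BK}, $t^*(\cA)$ is finite iff $\rho_1$ is.
Moreover, $\cB_1(w)=0$ implies $\cA(w)=0$. Hence $\rho_1$ is finite iff
$\cA\leq c\cdot\cB_1+c$ for some $c$, which is decidable by~(D) and
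Lemma~\ref{lem:BK}.

Suppose that $t^*(\cA)$ is finite, and let $\delta=\epsilon/3$.
Proposition~\ref{prop:rate} provides $K$ with $\rho_K\leq t^*(\cA)+\delta$. For
$t=1,\,1+\delta,\,1+2\delta,\ldots$ in turn, run~(C) on $\cA$ and $t\cdot\cB_K$
with precision $\delta/t$, after clearing denominators. The answer is yes as soon
as $t-\delta\geq\rho_K$, so the first yes occurs for some
$t\leq\rho_K+2\delta\leq t^*(\cA)+\epsilon$. A yes implies
$\cA\leq t\cdot\cB_K$. By Proposition~\ref{prop:nf}, $t\cdot\cB_K$ is then the
required approximation, and $t\geq t^*(\cA)$.\qed
\end{proof}

Although the best factor is a computable real, it cannot be compared exactly with a
rational.

\begin{theorem}[Threshold]\label{thm:thr}
For every rational $t>1$, the following problem is $\Pi_1$-complete, even for
linearly-ambiguous WA:
\decision{An $\N$-WA $\cA$}{Is $t^*(\cA)\leq t$?}
\end{theorem}
\begin{proof}
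By Theorem~\ref{thm:best}, the condition $t^*(\cA)>t$ is semi-decidable.

For hardness, let $q$ be a state of a counter machine, and let $f$ be $\cC$
restricted to the encodings of the paths that end in $q$. If no execution ends in
$q$, then $f\leq0$ on its domain, and $\cA_f$ is $t$-determinizable by
Lemma~\ref{lem:gadget}. Otherwise, Theorem~\ref{thm:sim} gives a constant $\kappa$
and arbitrarily long words $w$ with $f(w)\geq|w|/\kappa$. By
Lemma~\ref{lem:gadget}, we then have $t^*(\cA_f)\geq t+1/(h\kappa)>t$. We conclude
by Proposition~\ref{prop:cm}.\qed
\end{proof}

\section{Conclusion}

Determinization of min-plus automata is decidable with factor $1$~\cite{aas-det},
and we have shown that it is undecidable with every larger rational factor. The
slack of an approximation is enough to hide the simulation of a counter machine, so
that only the margin of its correct executions remains visible. On the other hand,
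the capped subset construction is complete for all factors, and it comes effectively
as close to the best factor as desired.

Two questions are left. First, our instances are linearly-ambiguous, whereas the
unambiguous case is decidable~\cite{akl}. We have not treated the
finitely-ambiguous WA that lie in between. Second, Theorem~\ref{thm:thr} says
nothing about $t=1$. Can one decide whether $t^*(\cA)=1$, that is, whether $\cA$
has deterministic approximations with every factor above~$1$?

\end{document}
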